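\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The boundary condition for the term structure equation]
{A short proof of the boundary condition for the term structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ekstr\"om and Tysk which identifies
bond and bond option prices, in models with a nonnegative short rate, with
the unique bounded solution of a degenerate boundary value problem. The short
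rate is approximated by birth--death chains, for which the boundary condition
holds exactly. One clause of the published theorem, the joint continuity of
the time derivative at the boundary, is false as stated, and we give a
counterexample. We prove that clause under a condition which the original
argument uses tacitly and which the standard models satisfy. Every other
assertion is proved under the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Interest rate derivatives are priced by discounted expectations, but in low
dimensions it is often convenient to compute the price from a parabolic
equation. For a nonnegative short rate this equation degenerates at zero, and
it may have several bounded solutions with the same terminal value; see
\cite{HLW}. One therefore needs to know which behavior at the boundary
singles out the expectation.

Let the short rate follow
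\begin{equation}\label{X}
dX(s)=\beta(X(s),s)\,ds+\sigma(X(s),s)\,dW(s),
\end{equation}
where $\sigma(0,s)=0$ and $\beta(0,s)\ge0$. A claim with payoff $g$ has the
price
\begin{equation}\label{u}
u(x,t)=E_{x,t}\Bigl[e^{-\int_t^TX(s)\,ds}g(X(T))\Bigr].
\end{equation}
The main result of Ekstr\"om and Tysk \cite[Theorem 2.3]{ET} states that $u$
is the only bounded solution of the term structure equation which is $C^1$ up
to $x=0$ and satisfies
\begin{equation}\label{bc}
u_t(0,t)+\beta(0,t)u_x(0,t)=0.
\end{equation}
This condition is used numerically in \cite{ELT}. For time-homogeneous
diffusions on a compact interval, preservation of differentiability had been
studied by semigroup methods in \cite{Do,E,O}; see \cite{HP} for an extension
to several dimensions. We know of no proof other than that of \cite{ET} for
the time-dependent problem in the present generality.

That proof has several stages. A candidate for $u_x$ is written down in terms
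of an auxiliary diffusion. The price and the candidate are shown to depend
continuously on the starting point, and then on the volatility. The candidate
is identified with $u_x$ for smooth volatilities by differentiating the
stochastic flow and changing measure twice, and in general by approximation.
Finally, \eqref{bc} is derived from a scaling limit of the short rate.

We replace all of these stages by one passage to the limit. For a
birth--death chain on a finite grid, the price solves a linear system of
ordinary differential equations, and the first equation of the system is the
discrete form of \eqref{bc}. Subtracting neighboring equations shows that the
difference quotient of the price solves the corresponding system for a second
chain. Both chains converge to diffusions, and the continuity of $u$, the
continuity of $u_x$ and the boundary condition follow together.

The chains are the upwind approximations familiar from \cite{KD}, and the
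commutation of a birth--death generator with the discrete gradient is known;
see Chafa\"{\i} and Joulin \cite{CJ}. From \cite{ET} we keep the auxiliary
diffusion, the standard arguments for uniqueness and interior regularity, and
the choice of scale in Section~\ref{second}. No result of \cite{ET} is
assumed.

We do not prove the theorem exactly as it is printed, because one of its
clauses is false. Under the hypotheses of \cite{ET}, the derivative $u_t$
exists at every boundary point with $t<T$ and satisfies \eqref{bc}, but it can
be unbounded in every neighborhood of such a point. We prove its continuity
under an additional condition on the time dependence of $\sigma$, which holds
for all the nonnegative models listed in \cite{ET}.

Section~\ref{result} contains the statement and the proof of uniqueness.
Sections~\ref{first} and~\ref{second} treat the first and second spatial
derivatives and complete the proof. Section~\ref{counter}, which is not needed
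for that proof, contains the counterexample.

\section{Hypotheses and the main result}\label{result}

Write $S=[0,\infty)\times[0,T]$ and $\alpha=\frac12\sigma^2$. The letter $C$
denotes constants that may change from line to line.

\begin{hypothesis}\label{hyp}
The functions $\beta$, $\sigma$, $\beta_x$ and $\alpha_x$ are continuous on
$S$, the derivative $\beta_x$ is bounded, and
\[
|\beta|+|\sigma|+|\alpha_x|\le C(1+x).
\]
Moreover, $\beta(0,t)\ge0$, and $\sigma$ vanishes precisely where $x=0$. The
payoff $g\ge0$ is a $C^1$ function on $[0,\infty)$, and $g$ and $g'$ are
bounded.
\end{hypothesis}

Since $\sigma$ is locally $\frac12$-H\"older in $x$, equation \eqref{X} has a
pathwise unique nonnegative solution from each point of $S$; see
\cite[Section IX.3]{RY}. This solution is unique in law and strong Markov.

\begin{assumption}\label{ass}
From each starting point in $S$, nonnegative solutions of
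\begin{equation}\label{Y}
dY(s)=(\alpha_x+\beta)(Y(s),s)\,ds+\sigma(Y(s),s)\,dW(s)
\end{equation}
are unique in law.
\end{assumption}

These conditions follow from Hypothesis 2.1 and Assumption 3.1 of \cite{ET}.
There, $\alpha_x$ is also required to be H\"older continuous, and pathwise
uniqueness is assumed for \eqref{Y}, which implies uniqueness in law by the
Yamada--Watanabe theorem.

Define
\[
\cL w=\begin{cases}
w_t+\alpha w_{xx}+\beta w_x-xw,& x>0,\\
w_t+\beta w_x,& x=0.
\end{cases}
\]

\begin{definition}\label{def}
A \emph{solution} of the term structure equation is a function
$w\in C(S)\cap C^{2,1}((0,\infty)\times[0,T))$ such that $w_x$ is continuous
on $[0,\infty)\times[0,T)$, the derivative $w_t(0,t)$ exists for $t<T$, and
\[
\cL w=0\ \text{ on }[0,\infty)\times[0,T),\qquad w(\cdot,T)=g.
\]
A solution is \emph{classical} if $w_t$ is also continuous at the points
$(0,t)$ with $t<T$.
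\end{definition}

Our classical solutions are exactly those of \cite[Definition 2.2]{ET}. We
call a time $t_0\in[0,T)$ \emph{regular} if there is a constant $K\ge1$ such
that
\begin{equation}\label{reg}
\alpha(x,t)\le K\bigl(\alpha(x,s)+|t-s|\bigr)
\end{equation}
for all $(x,t)$ and $(x,s)$ in some neighborhood of $(0,t_0)$ in $S$.

\begin{theorem}\label{main}
Let Hypothesis~\ref{hyp} and Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(i)] The price $u$ is the unique bounded solution of the term structure
equation.
\item[(ii)] The derivative $u_t$ is continuous at $(0,t_0)$ for every regular
$t_0$. In particular, if all times in $[0,T)$ are regular, then $u$ is the
unique bounded classical solution.
\end{enumerate}
\end{theorem}

\begin{example}
A time $t_0$ is regular if $\alpha_x(0,t_0)>0$, since $\alpha$ then lies
between two positive multiples of $x$ near $(0,t_0)$. All times are regular if
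$\alpha$ is Lipschitz in $t$, uniformly for small $x$, and hence in every
time-homogeneous model. The same is true if $\sigma$ is a continuous positive
function of $t$ times a function of $x$. Thus \eqref{reg} places no
restriction on the Cox--Ingersoll--Ross, Dothan and Hull--White models, or on
models with volatility proportional to $x^\gamma$.
\end{example}

\begin{remark}
Theorem 2.3 of \cite{ET} asserts (ii) for all $t_0$, which is disproved by
Proposition~\ref{false} below. The gap is in the proof of
\cite[Proposition 4.1]{ET}. That proof takes $\alpha$ to vary by at most a
factor of two on a rectangle around $(x,t)$ with sides proportional to
$\alpha(x,t)$. Continuity of $\alpha_x$ justifies this in the $x$-direction
only. If $\alpha(x,s)\ge\frac12\alpha(x,t)$ whenever
$|s-t|\le c\,\alpha(x,t)$, then \eqref{reg} holds with $K=\max(2,1/c)$. So
\eqref{reg} is in essence the assumption made tacitly there.
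\end{remark}

\begin{proof}[Proof of uniqueness]
Let $w$ be the difference of two bounded solutions, and let
$\psi=e^{M(T-t)}(1+x)$, with $M$ so large that $\cL\psi<0$. For
$\varepsilon>0$, the function $z=w-\varepsilon\psi$ satisfies $\cL z>0$, and
it is negative for $t=T$ and for large $x$. Suppose that it is positive
somewhere. Then it has a positive maximum at a point $(x,t)$ with $t<T$, and
there $z_t\le0$. If $x>0$, then $z_x=0$ and $z_{xx}\le0$. If $x=0$, then
$\beta z_x\le0$. In both cases $\cL z\le0$, a contradiction. Hence
$w\le\varepsilon\psi$ for all $\varepsilon>0$, so $w\le0$. By symmetry, $w=0$.
\end{proof}

\section{The first spatial derivative and the boundary condition}\label{first}

Let $h=1/n$ and $G_n=\{0,h,2h,\dots,n\}$, and write
\[
Df(x)=\frac{f(x+h)-f(x)}{h}.
\]
For functions $f^n$ of a grid point and a time, we write $f^n\to f$ if
$f^n(x_n,t_n)\to f(x,t)$ whenever $x_n$ are grid points and
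$(x_n,t_n)\to(x,t)\in S$. By a diagonal argument, this holds if and only if
$f$ is continuous on $S$ and $f^n-f$ tends to zero uniformly on bounded sets.

Let $r^\pm\ge0$ be continuous in $t$. By the \emph{chain with coefficients}
$(r^+,r^-)$ we mean the Markov chain which jumps from $x$ to $x\pm h$ at rate
$r^\pm(x,t)/h$. Its generator is
\[
r^+(x,t)Df(x)-r^-(x,t)Df(x-h).
\]
Jumps out of the grid will always have rate zero, and the corresponding terms
are omitted. Paths are taken to be constant before their starting time. We use
the following standard diffusion approximation; compare
\cite[Section 7.4]{EK}.

\begin{lemma}\label{approx}
Let $Z^n$ be chains on $G_n$, or on $G_n\setminus\{n\}$, with coefficients
$(r_n^+,r_n^-)$. Suppose that
\[
b^n:=r_n^+-r_n^-\to b,\qquad a^n:=h(r_n^++r_n^-)\to\sigma^2,\qquad
(b^n)^2+a^n\le C(1+x)^2 .
\]
Suppose also that nonnegative solutions of $dZ=b(Z,s)\,ds+\sigma(Z,s)\,dW$
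from $(x,t)$ are unique in law. If $Z^n$ starts from $(x_n,t_n)\to(x,t)$, then
such a solution $Z$ exists, and the processes can be realized so that
$Z^n\to Z$ uniformly on $[0,T]$ almost surely.
\end{lemma}

\begin{proof}
The process $Z^n-\int b^n\,ds$ is a martingale with predictable quadratic
variation $\int a^n\,ds$. The inequalities of Doob and Gronwall therefore
bound $E[\sup_s Z^n(s)^2]$ uniformly in $n$. It follows that
$E|Z^n(\tau')-Z^n(\tau)|^2\le C\delta$ for stopping times
$\tau\le\tau'\le\tau+\delta$. By Aldous's criterion \cite{A} the sequence is
tight. Every limit point has continuous nonnegative paths, since the jumps
have size $h$.

For a smooth $\varphi$ with compact support, Taylor's formula shows that the
generator of $Z^n$ applied to $\varphi$ is
$b^n\varphi'+\frac12a^n\varphi''+O(h)$. This converges uniformly to
$b\varphi'+\alpha\varphi''$. Hence every limit point solves the martingale
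problem from $(x,t)$, and so is the law of a weak solution. By uniqueness the
whole sequence converges, and Skorokhod's representation theorem finishes the
proof.
\end{proof}

\begin{proposition}\label{key}
The function $u$ is continuous on $S$, and there is a function $v\in C(S)$
such that
\begin{equation}\label{identity}
u(x,t)=g(0)+\int_t^T\beta(0,s)v(0,s)\,ds+\int_0^xv(y,t)\,dy .
\end{equation}
Consequently, $u_x=v$ is continuous on $S$, the derivative $u_t(0,t)$ exists,
and \eqref{bc} holds.
\end{proposition}

\begin{proof}
For $0\le x\le n$, set $\alpha^n=(1-x/n)\alpha$ and $\beta^n=(1-x/n)\beta$.
The derivatives
\[
\alpha^n_x=(1-x/n)\alpha_x-\alpha/n,\qquad
\beta^n_x=(1-x/n)\beta_x-\beta/n
\]
converge locally uniformly to $\alpha_x$ and $\beta_x$. Since $(1+x)/n\le2$,
Hypothesis~\ref{hyp} and the mean value theorem give
\begin{equation}\label{D}
D\alpha^n\to\alpha_x,\quad D\beta^n\to\beta_x,\quad
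|D\alpha^n|\le C(1+x),\quad |D\beta^n|\le C.
\end{equation}
Define
\[
p=\alpha^n/h+(\beta^n)^+,\qquad q=\alpha^n/h+(\beta^n)^- .
\]
Then $p(n,t)=q(0,t)=0$ and $p(0,t)=\beta(0,t)$. We suppress the time argument
when convenient.

\emph{The price.} Let $X^n$ be the chain on $G_n$ with coefficients $(p,q)$,
and let $u^n$ be given by \eqref{u} with $X^n$ in place of $X$. Then
$0\le u^n\le\sup g$, and $u^n$ solves the finite system of backward equations
\begin{equation}\label{un}
u^n_t(x)+p(x)Du^n(x)-q(x)Du^n(x-h)=xu^n(x),\qquad u^n(\cdot,T)=g.
\end{equation}
We have $p-q=\beta^n$ and $h(p+q)=2\alpha^n+h|\beta^n|$, so
Lemma~\ref{approx} applies with limit $X$. By bounded convergence, $u^n\to u$.
In particular, $u$ is continuous.

\emph{Its difference quotient.} Let $v^n=Du^n$ on $G_n\setminus\{n\}$.
Applying $D$ to \eqref{un} and using $p-q=\beta^n$, we obtain
\[
v^n_t(x)+p(x+h)Dv^n(x)-q(x)Dv^n(x-h)+c^n(x)v^n(x)=u^n(x+h),
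\]
where $c^n=D\beta^n-x$. The second and third terms form the generator of the
chain $Y^n$ on $G_n\setminus\{n\}$ with coefficients $(p(\cdot+h),q)$. The
Feynman--Kac formula for this finite chain reads
\begin{equation}\label{vn}
v^n(x,t)=E_{x,t}\Bigl[I^n(T)\,Dg(Y^n(T))
-\int_t^TI^n(s)\,u^n(Y^n(s)+h,s)\,ds\Bigr],
\end{equation}
where $I^n(s)=\exp\int_t^sc^n(Y^n(r),r)\,dr$. By \eqref{D},
\[
p(x+h)-q(x)=D\alpha^n(x)+(\beta^n)^+(x+h)-(\beta^n)^-(x)\to\alpha_x+\beta .
\]
Moreover, $h(p(x+h)+q(x))\to\sigma^2$, and the growth bound of
Lemma~\ref{approx} holds. By Assumption~\ref{ass}, the lemma applies to $Y^n$
with limit $Y$. The quantities $I^n$, $Dg$ and $u^n$ are bounded uniformly in
$n$, while $c^n\to\beta_x-x$, $Dg\to g'$ and $u^n\to u$. Bounded convergence
in \eqref{vn} now gives $v^n\to v$, where
\[
v(x,t)=E_{x,t}\Bigl[I(T)g'(Y(T))-\int_t^TI(s)u(Y(s),s)\,ds\Bigr]
\]
and $I(s)=\exp\int_t^s(\beta_x(Y(r),r)-Y(r))\,dr$. In particular, $v$ is
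continuous.

\emph{The identity.} At $x=0$, equation \eqref{un} is
$u^n_t(0,t)+\beta(0,t)v^n(0,t)=0$. Hence, for $x\in G_n$,
\[
u^n(x,t)=g(0)+\int_t^T\beta(0,s)v^n(0,s)\,ds
+h\sum_{y\in G_n,\;y<x}v^n(y,t).
\]
Letting $n\to\infty$ gives \eqref{identity}.
\end{proof}

\begin{remark}
Discretizing the state space avoids a difficulty that arises when $\sigma$ is
smoothed instead, as in \cite[Section 3]{ET}. A Lipschitz volatility that
vanishes at zero has $\alpha_x(0,t)=0$. Such volatilities therefore cannot
approximate $\alpha_x$ uniformly near the boundary in, for instance, the
Cox--Ingersoll--Ross model.
\end{remark}

\section{The second spatial derivative}\label{second}

We use interior Schauder theory for uniformly parabolic equations, in the
version that requires no H\"older continuity in time \cite{B,K,L}. Let
$Q=(-1,1)\times[0,1)$, with points $(y,s)$. For a function $f$ on $\bar Q$,
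let $\|f\|$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$ in $y$.

\begin{lemma}\label{schauder}
Let $a,b,c,f\in C(\bar Q)$ satisfy $a\ge1/\Lambda$,
$\|a\|+\|b\|+\|c\|\le\Lambda$ and $\|f\|<\infty$. Then the equation
\[
w_s+aw_{yy}+bw_y+cw=f
\]
has a solution $w\in C(\bar Q)\cap C^{2,1}(Q)$ with any prescribed continuous
values on $\bar Q\setminus Q$. Every solution in this class satisfies
\[
|w_{yy}(0,0)|\le C(\Lambda)\bigl(\sup|w|+\|f\|\bigr).
\]
\end{lemma}

The estimate is a special case of those of Brandt \cite{B} and Knerr \cite{K},
which also bound interior H\"older norms of $w_{yy}$. Given these bounds,
solvability follows from the classical theory \cite[Chapter 3]{F} by
mollifying the data in $s$. The usual barriers preserve the boundary values in
the limit.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Uniqueness was shown in Section~\ref{result}, and clearly $u$ is bounded with
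$u(\cdot,T)=g$. By Proposition~\ref{key}, only the equation for $x>0$ remains.

Let $R=(x_-,x_+)\times[0,T)$, where $0<x_-<x_+$. Since $u$ is continuous and
$\alpha$ is bounded away from zero on $\bar R$, Lemma~\ref{schauder} provides
$U\in C(\bar R)\cap C^{2,1}(R)$ with $\cL U=0$ in $R$ and $U=u$ on
$\bar R\setminus R$. Let $\tau$ be the exit time of $(X(s),s)$ from $R$.
It\^o's formula and then the strong Markov property give
\[
U(x,t)=E_{x,t}\Bigl[e^{-\int_t^\tau X(s)\,ds}u(X(\tau),\tau)\Bigr]=u(x,t)
\]
for $(x,t)\in R$. Thus $u\in C^{2,1}(R)$ and $\cL u=0$ in $R$.
\end{proof}

\begin{proposition}\label{uxx}
If $t_0$ is regular, then $\alpha u_{xx}\to0$ as $(x,t)\to(0,t_0)$ with $x>0$.
\end{proposition}

\begin{proof}
Let $L\ge1$ be a bound for $|\alpha_x|$ on $[0,1]\times[0,T]$. For $(x_1,t_1)$
close to $(0,t_0)$ with $x_1>0$, set
\[
\rho=\frac{\alpha(x_1,t_1)}{4KL}\le\frac{x_1}{4},\qquad
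J=[x_1-\rho,x_1+\rho],\qquad R=J\times[t_1,t_1+\rho].
\]
The constants below do not depend on $(x_1,t_1)$. By \eqref{reg}, we have
$3L\rho\le\alpha(x_1,t)\le5K^2L\rho$ for $t_1\le t\le t_1+\rho$. Hence
\begin{equation}\label{ell}
\rho\le\alpha\le6K^2L\rho\quad\text{on }R.
\end{equation}

Let $\omega$ be the oscillation of $u_x$ on $R$, let $m(t)$ be the mean of
$u(\cdot,t)$ over $J$, and put $\kappa=u_x(x_1,t_1)$. The function
\[
z(x,t)=u(x,t)-m(t)-\kappa(x-x_1)
\]
has mean zero over $J$ for each $t$. On $R$ we have $|z_x|\le\omega$, and
therefore $|z|\le2\rho\omega$. Moreover,
\[
z_t+\alpha z_{xx}+\beta z_x=f:=xu-\kappa\beta-m'(t),
\]
and $|f_x|\le C$. Since $z_t$ also has mean zero, an integration by parts and
\eqref{ell} give
\[
\Bigl|\int_Jf\,dx\Bigr|
=\Bigl|\bigl[\alpha z_x\bigr]_{x_1-\rho}^{x_1+\rho}
+\int_J(\beta-\alpha_x)z_x\,dx\Bigr|\le C\rho\omega .
\]
It follows that $|f|\le C(\omega+\rho)$ on $R$.

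The function $w(y,s)=z(x_1+\rho y,t_1+\rho s)/\rho$ solves
$w_s+(\alpha/\rho)w_{yy}+\beta w_y=f$ in $Q$. In the new variables
$\sup|w|\le2\omega$ and $\|f\|\le C(\omega+\rho)$. By \eqref{ell} and the
bounds on $\alpha_x$ and $\beta_x$, Lemma~\ref{schauder} applies with a fixed
$\Lambda$. Hence
\[
|\alpha u_{xx}|(x_1,t_1)=4KL\,|w_{yy}(0,0)|\le C(\omega+\rho).
\]
As $(x_1,t_1)\to(0,t_0)$, the rectangle $R$ shrinks to $(0,t_0)$. Thus
$\rho\to0$, and $\omega\to0$ by Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have $u_t=xu-\beta u_x-\alpha u_{xx}$ for $x>0$, and $u_t=-\beta u_x$ for
$x=0$. By Propositions~\ref{key} and~\ref{uxx}, both expressions tend to
$-\beta(0,t_0)u_x(0,t_0)=u_t(0,t_0)$ as $(x,t)\to(0,t_0)$.
\end{proof}

\section{An unbounded time derivative}\label{counter}

It remains to show that the regularity of $t_0$ cannot be omitted from
Theorem~\ref{main}(ii). In the following model the volatility near zero almost
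vanishes after time $1$, so that irregularities of $g'$ survive until then.
Just before time $1$ they are smoothed out at an unbounded rate.

Fix $\theta\in(0,1)$ and an integer $k$ with $k(1-\theta)>2$. Let $T=2$,
$\beta=0$, $\phi(x)=x/(1+x)$ and
\begin{equation}\label{model}
\alpha(x,t)=\phi(x)^{2k}+\phi(x)^2\bigl((1-t)^+\bigr)^\theta,\qquad
\sigma=\sqrt{2\alpha}.
\end{equation}
Then $0<\sigma\le2\phi$ for $x>0$. The derivative $\alpha_x$ is bounded,
Lipschitz in $x$ and $\theta$-H\"older in $t$, and so pathwise uniqueness
holds for \eqref{Y}. Thus the coefficients satisfy all the hypotheses of
\cite[Theorem 2.3]{ET}.

\begin{proposition}\label{false}
In the model \eqref{model} there is a nonnegative $C^1$ payoff $g$, with $g$
and $g'$ bounded, for which $u_t$ is unbounded in every neighborhood of
$(0,1)$. In particular, $u\notin C^1([0,\infty)\times[0,T))$.
\end{proposition}

\begin{proof}
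Let $x$ tend to zero along the sequence $1/j$, and put
\[
\varepsilon=x^k,\qquad \delta=x\varepsilon^{(1+\theta)/2},\qquad
\text{so that}\quad \delta/\varepsilon=x^{1-k(1-\theta)/2}\to\infty .
\]
Write $u^g$ for the expectation \eqref{u} with a bounded continuous payoff
$g$, and consider the linear functionals
\[
\ell_x(g)=\frac{u^g(x,1-\varepsilon)-u^g(x,1)}{\varepsilon}.
\]
We first show that $\ell_x(g_x)\to\infty$ for $g_x(y)=\min(|y-x|,1)$.

Let $X$ start from $x$, and write $X^*=\sup_sX(s)$ and $N=X(2)-x$. Since
$\beta=0$ and $\sigma(y,s)\le2y$, the process $X$ is a martingale, and
$E[(X^*)^i]\le C_ix^i$ for every integer $i\ge1$. If the starting time is $1$,
then $E[N^2]\le2E[(X^*)^{2k}]\le C\varepsilon^2$. Hence
\begin{equation}\label{upper}
u^{g_x}(x,1)\le E|N|\le C\varepsilon .
\end{equation}

Now let the starting time be $1-\varepsilon$. The quadratic variation of $X$
is at most $4(X^*)^{2k}+2(X^*)^2\varepsilon^{1+\theta}$. The
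Burkholder--Davis--Gundy inequality therefore gives
\[
E[N^4]\le C(\varepsilon^4+\delta^4)\le C\delta^4 .
\]
Since $\phi(y)^2\ge y^2-2y^3$, we have
$E[\phi(X(s))^2]\ge x^2-Cx^3\ge x^2/2$ for small $x$. Thus
\[
E[N^2]\ge x^2\int_{1-\varepsilon}^1(1-s)^\theta\,ds\ge\frac{\delta^2}{2}.
\]
By the Paley--Zygmund inequality, $P(|N|\ge\delta/2)\ge c$ for some $c>0$
independent of $x$. Also $P(X^*>1)\le Cx$, and the discount factor is at least
$e^{-2}$ when $X^*\le1$. Therefore
\[
u^{g_x}(x,1-\varepsilon)\ge e^{-2}(c-Cx)\,\delta/2 .
\]
Together with \eqref{upper}, this shows that $\ell_x(g_x)\to\infty$.

Let $B$ be the Banach space of $C^1$ functions on $[0,\infty)$ with finite
norm $\sup|g|+\sup|g'|$. Each $\ell_x$ is continuous for the supremum norm,
and $g_x$ is a uniform limit of functions whose norm in $B$ is at most $2$.
Hence the norms of the functionals $\ell_x$ on $B$ are unbounded. By the
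uniform boundedness principle, there is $g\in B$ for which the sequence
$\ell_x(g)$ is unbounded. Every element of $B$ is a difference of two
nonnegative elements, so we may take $g\ge0$. Finally, by
Theorem~\ref{main}(i) and the mean value theorem, $\ell_x(g)=-u^g_t(x,t_x)$
for some $t_x\in(1-\varepsilon,1)$, and $(x,t_x)\to(0,1)$.
\end{proof}

\begin{remark}
Lipschitz continuity of $\alpha$ in time implies \eqref{reg}. Since
$\theta<1$ was arbitrary, H\"older continuity with a smaller exponent is not
enough for Theorem~\ref{main}(ii).
\end{remark}

\end{document}
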